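\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\gh{\mathrm{gh}}
\def\Deg{\mathrm{Deg}}
\def\pgh{\mathrm{pgh}}
\def\ev{\mathrm{ev}}
\def\codim{\mathrm{codim}}
\def\vf{\varphi}
\def\I{\mathcal{I}}
\def\Ok{\Omega_{\mathrm{kin}}}

\title[Sharp obstruction theory for the local BRST charge]
{Sharp obstruction theory for the local BRST charge in (non-)Lagrangian
field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaparulin, Lyakhovich and Sharapov showed that a Lagrange structure in
$\Delta$ dimensions extends to a local BRST charge if its Massey powers of
orders $2,\ldots,\Delta+1$ vanish. We determine which of these conditions
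are needed. For a system with $\ell$ generations of ghosts, the $k$-th
power can be an obstruction only if $k\leq\min(\Delta,\ell+1)+1$. Under a
condition on the principal symbol, satisfied by the Yang--Mills, Einstein,
$p$-form and self-duality equations for $\Delta\geq3$, it can be an
obstruction only if $(k+1)(\Delta-\ell)\leq\Delta+2$. Both bounds are
sharp: each admitted order occurs as the first obstruction in an explicit
model. We give equally sharp bounds for the ambiguity of the charge. In
particular, for nonlinear theories of Yang--Mills or Einstein type,
Lagrangian or not, every Lagrange structure is integrable and extends to
a local BRST charge, which is unique up to a canonical transformation.
\end{abstract}

\section{Introduction}

For a regular Lagrangian gauge theory, space-time locality puts no
obstacle in the way of the BRST construction. A local solution of the
master equation exists and is unique up to a canonical transformation
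\cite{H}, \cite{BBH}. For field equations that do not follow from an
action, Kazinski, Lyakhovich and Sharapov \cite{KazLS} replaced the action
by a weaker datum, the Lagrange structure. Their path integral is built
from a BRST charge $\Omega=\Omega_1+\Omega_2+\cdots$, expanded in powers
of the momenta. The term $\Omega_1$ encodes the classical dynamics, and
the cohomology class $\Lambda$ of $\Omega_2$ is the Lagrange structure.
The method has been applied, for example, to chiral bosons \cite{LS1} and
to the Donaldson--Uhlenbeck--Yau equations \cite{LS2}.

Whether $\Omega$ can be chosen local was studied by Kaparulin, Lyakhovich
and Sharapov \cite{KLS}. Their main result \cite[Theorem 7.2]{KLS} is that
in dimension $\Delta$ a local charge exists provided the Massey powers
$\langle\Lambda\rangle^k$ contain zero for $k=2,\ldots,\Delta+1$. They
also point out that the charge need not be unique. This leaves open
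whether all these conditions are needed, whether the higher ones can
actually fail, and what happens in the gauge theories of physical
interest.

The answers known to us concern the first condition,
$\{\Lambda,\Lambda\}=0$, which is called integrability. It is the only
condition in mechanics \cite{KLS}, \cite{KLS1}. For equations without
gauge symmetries and identities, Lagrange structures are known as
variational bivectors. Using a method of Gessler \cite{G}, Kersten,
Krasil'shchik and Verbovetsky \cite{KKV} proved that integrability is
automatic for evolution equations of order greater than one with
nondegenerate symbol. Krasil'shchik \cite{Kr} recently found non-integrable
bivectors for three other equations and conjectured that variational
multivectors of degree at least three are generically absent for
$\Delta>2$. We know of no earlier example of an integrable Lagrange
structure that admits no local BRST charge.

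Let $\ell$ denote the number of generations of ghosts. We call a system
\emph{tame} if, roughly speaking, its gauge transformations have no
nonzero complex characteristic covectors and its characteristic variety
contains no hyperplane (Definition \ref{tame}). Our results are the
following.

\begin{itemize}
\item For any proper system, only the Massey powers of order
$k\leq\min(\Delta,\ell+1)+1$ can obstruct the charge. Thus there is one
condition in the absence of gauge symmetry and there are at most two for
an irreducible gauge symmetry, in any dimension.

\item For a tame system, only the powers with
$(k+1)(\Delta-\ell)\leq\Delta+2$ can obstruct the charge. If
$3(\ell+1)\leq2\Delta$, there is no obstruction at all, and the classes of
local BRST charges are in bijection with the Lagrange structures. The
equations may be nonlinear, and no expansion around a free theory is used.

\item Both bounds are attained for all $\Delta$ and $\ell$. Every admitted
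order $k$ is the first obstruction for some Lagrange structure, with the
whole indeterminacy of the Massey power taken into account.

\item In either class we find the exact momentum degree up to which a BRST
charge must be known in order to be determined.
\end{itemize}

Several ideas come from earlier work. Theorem \ref{T1} is a counterpart,
for the momenta, of Vinogradov's two-line theorem \cite{Vin} and
Verbovetsky's $k$-line theorem \cite{Ver}, and it is proved in a similar
way; see also \cite{BBH}. The passage to principal symbols follows
\cite{BGr}, \cite{G}, \cite{KKV}. Our models are of AKSZ type \cite{AKSZ}.
Lagrange structures of such models were studied by Barnich and Grigoriev
\cite{BG} and are related to shifted Poisson structures on the target
\cite{Pr}. The chain of monomials in Section \ref{S6} is adapted from the
nilmanifolds of Bigalke and Rollenske \cite{BR}. What has to be added is
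control of the nonlinear indeterminacy of Massey powers, which we obtain
by gauging a torus.

Section \ref{S2} fixes the setting and defines the symbol of a gauge
system. Section \ref{S3} collects some algebraic facts. The vanishing
theorems are proved in Section \ref{S4} and applied to the BRST charge in
Section \ref{S5}. Section \ref{S6} constructs the obstructed models, and
Section \ref{S7} concludes. Properness of the models is checked in
Appendix A.

\section{The BRST complex and its symbol}\label{S2}

We work in the setting of \cite[Sec.~2]{KLS} and recall only what is used
below.

\medskip\noindent\textbf{Fields}:
The space-time $X$ is a contractible domain in $\mathbb R^\Delta$. There
are finitely many fields $\vf^{i_k}$, $0\leq k\leq\ell$, and $\vf_{i_l}$,
$1\leq l\leq n+1$, with conjugate momenta $\bar\vf_{i_k}$ and
$\bar\vf^{i_l}$. Table 1 lists their ghost number $\gh$, momentum degree
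$\Deg$, resolution degree $\deg$ and pure ghost number $\pgh$. The
Grassmann parity is the ghost number modulo two.

\begin{center}
\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\gh$ & $\Deg$ & $\deg$ & $\pgh$\\ \hline
$\vf^{i_k}$ & $k$ & $0$ & $0$ & $k$\\
$\vf_{i_l}$ & $-l$ & $0$ & $l$ & $0$\\
$\bar\vf_{i_k}$ & $-k$ & $1$ & $k+1$ & $0$\\
$\bar\vf^{i_l}$ & $l$ & $1$ & $0$ & $l-1$\\ \hline
\end{tabular}

\medskip\textsc{Table} 1. Gradings.
\medskip
\end{center}

The $\vf^{i_0}$ are the original fields, and the $\vf^{i_k}$ with $k>0$
are the ghosts of generation $k$. Thus $\ell=0$ without gauge symmetry,
$\ell=1$ for an irreducible gauge symmetry, and $\ell=p$ for a $p$-form
gauge field. Empty generations are allowed, so $\ell$ is only an upper
bound. The number $n$ plays no role.

We write $\mathcal A$ for the local functions and $\mathcal F$ for the
local functionals, the latter taken modulo total divergences. Formal
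series in $\Deg$ and $\pgh$ are admitted. The canonical Poisson bracket
has ghost number $0$ and momentum degree $-1$. It makes $\mathcal F$ a Lie
superalgebra acting on $\mathcal A$.

\medskip\noindent\textbf{Classical BRST charge}:
This is a functional $\Omega_1$ with $\gh=\Deg=1$ and
$\{\Omega_1,\Omega_1\}=0$. The part of $s_0=\{\Omega_1,\cdot\}$ of
resolution degree $-1$ is the Koszul--Tate differential $\delta$. It
preserves $\Deg$ and $\pgh$. All systems are assumed \emph{proper}: the
homology of $\delta$ in $\mathcal A$ is nonzero and sits in resolution
degree zero. The charge $\Omega_1$ is determined by $\delta$ up to a
canonical transformation \cite[Theorem 7.1]{KLS}, and we keep it fixed.

Let $H^g_m(s_0|d)$ be the cohomology of $s_0$ in $\mathcal F$ at $\gh=g$
and $\Deg=m$. Let $H^{(r)}_m$ be the homology of $\delta$ in $\mathcal F$
at $\pgh=0$, $\Deg=m$ and $\deg=r$; in \cite{KLS} it is denoted
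$H^{(r)}_m(\delta|d)^\Delta_0$. We use two results from there
\cite[Theorems 4.8 and 4.4]{KLS}:
\begin{equation}\label{old}
H^g_m(s_0|d)\cong H^{(m-g)}_m\quad\text{for } m>g,\qquad\qquad
H^{(r)}_m=0\quad\text{for } r>\Delta .
\end{equation}

\medskip\noindent\textbf{BRST charges and Massey powers}:
A \emph{local BRST charge} is a series $\Omega=\sum_{m\geq1}\Omega_m$ in
$\mathcal F$ with $\gh\,\Omega=1$, $\Deg\,\Omega_m=m$ and
$\{\Omega,\Omega\}=0$. The last equation reads
\begin{equation}\label{ME}
s_0\Omega_m=-\frac12\sum_{i=2}^{m-1}\{\Omega_i,\Omega_{m+1-i}\},
\qquad m\geq2 .
\end{equation}
Two charges are \emph{equivalent} if they are related by
$e^{\{\Phi,\cdot\}}$ with $\gh\,\Phi=0$ and $\Deg\,\Phi\geq2$. A
\emph{Lagrange structure} is an element
$\Lambda\in H^1_2(s_0|d)\cong H^{(1)}_2$. A charge \emph{extends}
$\Lambda$ if $[\Omega_2]=\Lambda$.

A sum $\Omega_1+\cdots+\Omega_k$ that satisfies \eqref{ME} for $m\leq k$
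is called a \emph{$k$-truncated charge}. For such a sum the right side of
\eqref{ME} with $m=k+1$ is $s_0$-closed. Its classes, over all
$k$-truncated charges extending $\Lambda$, form the Massey power
\[
\langle\Lambda\rangle^k\subset H^2_{k+1}(s_0|d)\cong H^{(k-1)}_{k+1}.
\]
We say that $\Lambda$ is \emph{obstructed at order $k$} if this set is
nonempty and does not contain zero. Equivalently, $\Lambda$ extends to a
$k$-truncated charge but to no $(k+1)$-truncated one.

\medskip\noindent\textbf{Shell}:
Let $\mathcal K\subset\mathcal A$ be the subalgebra with $\Deg=\pgh=0$,
and let $\mathcal O$ be its $\delta$-homology. Let $\Sigma$ be the
infinite prolongation of the field equations in the jet space of
$\vf^{i_0}$. We call the system \emph{regular} if restriction to $\Sigma$
is injective on $\mathcal O$ and the image of $\Sigma$ in each finite jet
space is closed. These properties belong to the usual regularity
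conditions \cite{BBH}. They imply that an element of $\mathcal O$ without
zeros on $\Sigma$ is invertible.

\medskip\noindent\textbf{Symbol}:
Denote by $\psi_A$ the momenta of pure ghost number zero, that is,
$\bar\vf^{i_1}$ and $\bar\vf_{i_k}$. Their resolution degrees $r_A$ lie
between $0$ and $\ell+1$. By the gradings,
\begin{equation}\label{L}
\delta\psi_A=\sum_{B:\ r_B<r_A}L_A^B\,\psi_B ,
\end{equation}
where $L_A^B$ is an operator in total derivatives whose coefficients lie
in $\mathcal K$ and have resolution degree $r_A-r_B-1$. Let $\bar L$
consist of the blocks with $r_B=r_A-1$, with coefficients reduced to
$\mathcal O$. From $\delta^2=0$ we get $\bar L^2=0$.

Choose integer weights $w_A$ such that $\bar L_A^B$ has order at most
$w_A-w_B$. Keep the terms of exactly this order, evaluate their
coefficients at $\xi\in\Sigma$, and replace $\partial_\mu$ by $p_\mu$,
where $p\in\mathbb C^\Delta$. The result is a complex of
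finite-dimensional spaces
\[
E(\xi,p):\qquad 0\to E_{\ell+1}\to\cdots\to E_2\to E_1\to E_0\to0 ,
\]
in which $E_r$ has the basis $\{\psi_A: r_A=r\}$. Up to signs,
$E_1\to E_0$ is the principal symbol of the linearized equations,
$E_2\to E_1$ is that of the gauge transformations, and the other maps are
the symbols of the reducibility operators. Put $Z_0(\xi)=\mathbb C^\Delta$
and
\[
Z_j(\xi)=\{p:\ H_i(E(\xi,p))\neq0\text{ for some } i\geq j\},
\qquad j\geq1 .
\]
These sets are closed algebraic cones. The cone $Z_1$ is the complex
characteristic variety of the system.

\begin{definition}\label{tame}
A regular system with $\Delta\geq2$ and $\ell<\Delta$ is tame if, for some
choice of weights and at every $\xi\in\Sigma$,
\begin{itemize}
\item[(T1)] $Z_2(\xi)\subset\{0\}$;
\item[(T2)] $Z_1(\xi)$ contains no hyperplane.
\end{itemize}
\end{definition}

\section{Some auxiliary facts from algebra}\label{S3}

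\subsection{Filtered complexes}
Suppose a complex has an exhaustive increasing filtration that is bounded
below. If the associated graded complex has no homology in some degree,
then neither has the complex itself. A filtered map that is a
quasi-isomorphism on the associated graded complexes is a
quasi-isomorphism. We use these standard facts without further comment.

\subsection{Acyclicity}
The acyclicity lemma of Peskine and Szpiro \cite[I.1.8]{PS} implies the
following. Let $0\to G_t\to\cdots\to G_0$ be a complex of finite free
modules over a Noetherian local ring of depth at least $t$. If its
homology in positive degrees has finite length, then this homology is
zero.

\begin{lemma}\label{acyc}
Let $P$ be a complex vector space and $G$ a bounded complex of finite free
$\mathbb C[P]$-modules. Let $Y_t\subset P$ be the set of points where the
fibre of $G$ has homology in degree $t$. If $\codim\,Y_t\geq t-e$ whenever
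$Y_t\neq\emptyset$, then $H_r(G)=0$ for $r>e$.
\end{lemma}

\begin{proof}
Otherwise choose a prime $\mathfrak p$ that is minimal in the union of the
supports of $H_r(G)$, $r>e$. After localization at $\mathfrak p$ these
modules have finite length, and one of them is nonzero. The complex
$G_{\mathfrak p}$ is the sum of a contractible complex and a minimal one,
$G'$. The rank of $G'_t$ is the dimension of $H_t(G\otimes k(\mathfrak p))$.

If $G'_t\neq0$, then $V(\mathfrak p)\subset Y_t$ by semicontinuity, so
$t-e\leq\mathrm{ht}\,\mathfrak p$. Hence the part of $G'$ in degrees
$\geq e$ has length at most $\mathrm{ht}\,\mathfrak p$, which is the depth
of $\mathbb C[P]_{\mathfrak p}$. The acyclicity lemma gives a
contradiction.
\end{proof}

\subsection{Sums of cones}

\begin{lemma}\label{cone}
Let $Z\subset\mathbb C^\Delta$ be a closed algebraic cone that contains no
hyperplane, and let $v\geq3$. Then
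\[
\dim\{(p_1,\ldots,p_v)\in Z^v:\ p_1+\cdots+p_v=0\}\leq(v-1)\Delta-v .
\]
\end{lemma}

\begin{proof}
Let $A_1,\ldots,A_v$ be irreducible components of $Z$. They are cones of
dimension at most $\Delta-1$. The solutions with $p_a\in A_a$ form a
closed subset of the irreducible variety $A_1\times\cdots\times A_{v-1}$,
whose dimension is at most $(v-1)\Delta-v+1$. If the bound fails, this
subset is the whole variety and $\dim A_a=\Delta-1$ for $a<v$. Then
$A_1+\cdots+A_{v-1}\subset A_v$.

Every $A_a$ contains zero, so $A_1$ and $A_2$ lie in $A_v$. By dimension
they equal $A_v$. Thus the cone $A_v$ is closed under addition, and it is
a hyperplane. This contradicts the assumption.
\end{proof}

\section{Vanishing theorems for local BRST cohomology}\label{S4}

Throughout this section the pure ghost number is zero. We begin by
polarizing in the momenta. Introduce copies $\psi^1,\ldots,\psi^m$ of
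$\psi$ and let $\delta$ act on each of them by \eqref{L}. Let $\pi_a$ be
the even evolutionary derivation that sends $\psi$ to $\psi^a$ and all
other fields to zero. Let $\rho$ be the substitution $\psi^a\mapsto\psi$.

Since \eqref{L} is linear in $\psi$, the maps $\pi_a$ and $\rho$ commute
with $\delta$. On functionals of degree $m$ in $\psi$ we have
$\rho\pi_1=m$ and $\rho\pi_1\cdots\pi_m=m!$. Therefore $H^{(r)}_m$ is a
direct summand in the $r$-th homology of each of two complexes:
\begin{itemize}
\item $\mathcal G'$, the functionals linear in $\psi^1$ and of degree
$m-1$ in $\psi$;
\item $\mathcal G$, the functionals linear in each of
$\psi^1,\ldots,\psi^m$ and free of $\psi$.
\end{itemize}

\begin{theorem}\label{T1}
For any proper system, $H^{(r)}_m=0$ if $m\geq1$ and $r>\ell+1$.
\end{theorem}

\begin{proof}
After integration by parts, an element of $\mathcal G'$ is uniquely
written as $\int\sum_AV^A\psi^1_A$, where the $V^A$ are local functions of
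momentum degree $m-1$. Filter $\mathcal G'$ by the largest $r_A$ that
occurs. By \eqref{L}, the action of $\delta$ on $\psi^1$ lowers this
filtration. The associated graded complex is thus a sum, over $A$, of
copies of the complex of local functions shifted by $r_A$. By properness
its homology sits in the degrees $r_A\leq\ell+1$.
\end{proof}

To go further we use the symbol. Consider the space
\[
P_m=\{(p_1,\ldots,p_m)\in(\mathbb C^\Delta)^m:\ p_1+\cdots+p_m=0\}
\]
and define
\begin{equation}\label{em}
e_m=\max\Big[\,j_1+\cdots+j_m-\codim_{P_m}
\big(P_m\cap(Z_{j_1}(\xi)\times\cdots\times Z_{j_m}(\xi))\big)\Big].
\end{equation}
The maximum is over all $\xi\in\Sigma$ and all $0\leq j_a\leq\ell+1$ for
which the intersection is nonempty.

\begin{theorem}\label{T2}
For a regular system, $H^{(r)}_m=0$ if $m\geq2$ and $r>e_m$.
\end{theorem}

\begin{proof}
We reduce $\mathcal G$ first to the shell and then to its symbol. An
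element of $\mathcal G$ is uniquely a finite sum of terms
\[
\int f\;\partial^{I_1}\psi^1_{A_1}\cdots
\partial^{I_{m-1}}\psi^{m-1}_{A_{m-1}}\,\psi^m_{A_m},
\qquad f\in\mathcal K .
\]
Let $\bar{\mathcal G}$ be the space of such sums with $f\in\mathcal O$,
with the differential induced by $\bar L$. Reduction of the coefficients
is a chain map $\mathcal G\to\bar{\mathcal G}$. Filter both sides by
$r_{A_1}+\cdots+r_{A_m}$. On the associated graded complexes the map is a
sum of copies of the quasi-isomorphism $\mathcal K\to\mathcal O$. Hence
$H(\mathcal G)\cong H(\bar{\mathcal G})$.

Next filter $\bar{\mathcal G}$ by the weight $\sum|I_a|+\sum w_{A_a}$. The
differential does not raise it. A total derivative that falls on a
coefficient lowers the weight. A derivative moved from $\psi^m$ to the
other copies preserves the weight and amounts to the substitution
$p_m=-p_1-\cdots-p_{m-1}$. So the associated graded differential
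$\partial$ is $\mathcal O$-linear. Its value at $\xi\in\Sigma$, after
complexification, is the differential of a complex $G_\xi$ of finite free
$\mathbb C[P_m]$-modules whose fibres are
\[
E(\xi,p_1)\otimes\cdots\otimes E(\xi,p_m).
\]

By the K\"unneth formula, a fibre has homology in degree $t$ only if
$p_a\in Z_{j_a}(\xi)$ for some $j_1,\ldots,j_m$ with sum $t$. By
\eqref{em}, the set of such points has codimension at least $t-e_m$.
Lemma \ref{acyc} gives $H_r(G_\xi)=0$ for $r>e_m$.

It remains to pass from the points of $\Sigma$ to $\mathcal O$. In each
weight the associated graded complex consists of free $\mathcal O$-modules
of finite rank. For $r>e_m$ the matrix
$\Box=\partial_{r+1}\partial_{r+1}^T+\partial_r^T\partial_r$ is invertible
at every $\xi$, because the complex is exact there in degree $r$. By
regularity, $\Box$ is invertible over $\mathcal O$. Write a cycle of
degree $r$ as $z=\Box u$. Then $\partial_r\partial_r^T\partial_ru=0$,
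which implies pointwise that $\partial_r^T\partial_ru=0$. Hence
$z=\partial_{r+1}(\partial_{r+1}^Tu)$ is a boundary.
\end{proof}

\begin{theorem}\label{T3}
For a tame system and $m\geq3$,
\[
H^{(r)}_m=0\qquad\text{if}\quad
r>\max\big(0,\ \Delta-m(\Delta-\ell-1)\big).
\]
\end{theorem}

\begin{proof}
Put $\kappa=\Delta-\ell-1\geq0$. We estimate the bracket in \eqref{em}.
Let $n_0$, $n_1$ and $n_2$ count the indices with $j_a=0$, $j_a=1$ and
$j_a\geq2$. Then
\[
j_1+\cdots+j_m\leq n_2(\Delta-\kappa)+n_1 .
\]
By (T1) the $n_2$ covectors of the last kind vanish. By (T2) we have
$\dim Z_1\leq\Delta-1$. Recall that $\dim P_m=(m-1)\Delta$.

Suppose $n_0>0$. One unconstrained covector is then determined by the
others, and the codimension is at least $n_2\Delta+n_1$. The same bound
holds for $n_0=0$ and $n_1\geq3$, by Lemma \ref{cone}. In both cases the
bracket is at most $-n_2\kappa\leq0$.

Suppose $n_0=0$ and $n_1\in\{1,2\}$. The intersection has dimension $0$
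for $n_1=1$ and at most $\Delta-1$ for $n_1=2$. Its codimension is at
least $n_2\Delta+n_1-1$, and the bracket is at most $1-n_2\kappa$. Here
$n_2\geq1$ because $m\geq3$. So the bracket is nonpositive if $\kappa>0$,
and it is at most $\Delta=\Delta-m\kappa$ if $\kappa=0$.

Finally, if $n_0=n_1=0$, the intersection is a point and the bracket is at
most $\Delta-m\kappa$. Thus $e_m\leq\max(0,\Delta-m\kappa)$, and Theorem
\ref{T2} applies.
\end{proof}

For equations without gauge symmetries and identities, $H^{(1)}_m$ is the
space of variational $m$-vectors. The case $\ell=0$ of Theorem \ref{T3}
therefore gives a precise form of the conjecture in \cite{Kr}, with (T2)
as the genericity condition. The three exceptional equations of that
paper are $u_{xy}=0$, $u_{xx}+u_{yy}=0$ and $u_{xyz}=0$. Their complex
characteristic varieties are unions of hyperplanes, so the exclusion of
hyperplanes cannot be dropped.

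\section{Existence and uniqueness of the BRST charge}\label{S5}

We consider two classes of systems with given $\Delta$ and $\ell$, and
attach two integers $N$ and $N'$ to each:
\begin{equation}\label{NN}
\begin{aligned}
&\text{all proper systems:}&& N=N'=\min(\Delta,\ell+1)+1;\\[1mm]
&\text{tame systems:}&&
N=\Big\lfloor\frac{\Delta+2}{\Delta-\ell}\Big\rfloor-1,\quad
N'=\max\Big(2,\Big\lfloor\frac{\Delta+1}{\Delta-\ell}\Big\rfloor\Big).
\end{aligned}
\end{equation}

\begin{theorem}\label{EU}
In either class the following holds.
\begin{itemize}
\item[(i)] A Lagrange structure $\Lambda$ extends to a local BRST charge
if and only if $0\in\langle\Lambda\rangle^k$ for $2\leq k\leq N$. There is
no condition if $N<2$.
\item[(ii)] Two local BRST charges that agree through momentum degree $N'$
are equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
We first claim that
\begin{equation}\label{van}
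\begin{aligned}
H^2_{k+1}(s_0|d)&=0\quad\text{for } k>N,\ k\geq2,\\
H^1_k(s_0|d)&=0\quad\text{for } k>N' .
\end{aligned}
\end{equation}
By \eqref{old}, these groups are $H^{(k-1)}_{k+1}$ and $H^{(k-1)}_k$. For
a general system they vanish when $k-1>\min(\Delta,\ell+1)$, by
\eqref{old} and Theorem \ref{T1}. For a tame system we apply Theorem
\ref{T3}. The first group vanishes if
$k-1>\Delta-(k+1)(\Delta-\ell-1)$, that is, if
$(k+1)(\Delta-\ell)>\Delta+2$. The second vanishes if $k\geq3$ and
$k(\Delta-\ell)>\Delta+1$. This proves \eqref{van}.

The conditions in (i) are clearly necessary. If they hold, $\Lambda$
extends to a $k$-truncated charge with $k=\max(2,N+1)$. By \eqref{van},
equation \eqref{ME} can then be solved in every higher degree.

For (ii), let $\Omega$ and $\Omega'$ agree through degree $k-1$, where
$k>N'$. By \eqref{ME}, $\Omega'_k-\Omega_k$ is $s_0$-closed. By
\eqref{van} it equals $s_0\Phi_k$ with $\Deg\,\Phi_k=k$. The charge
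$e^{\{\Phi_k,\cdot\}}\Omega'$ agrees with $\Omega$ through degree $k$. We
repeat this step. The composition of the transformations converges in
momentum degree, and by the Baker--Campbell--Hausdorff formula it has the
form $e^{\{\Phi,\cdot\}}$.
\end{proof}

A canonical transformation changes $\Omega_2$ by an $s_0$-exact term, and
every such term arises in this way. Theorem \ref{EU} therefore has the
following consequences.

\begin{corollary}
For a proper system without gauge symmetry, in any dimension, the map
$\Omega\mapsto[\Omega_2]$ is a bijection from the equivalence classes of
local BRST charges onto the integrable Lagrange structures.
\end{corollary}

\begin{corollary}\label{C2}
For a tame system with $3(\ell+1)\leq2\Delta$, the map
$\Omega\mapsto[\Omega_2]$ is a bijection from the equivalence classes of
local BRST charges onto the vector space $H^{(1)}_2$ of all Lagrange
structures. Any two Lagrange structures Poisson commute in cohomology.
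\end{corollary}

\begin{proof}
The inequality is equivalent to $3(\Delta-\ell)>\Delta+2$. Hence $N<2$,
$N'=2$ and $H^2_3(s_0|d)=0$.
\end{proof}

In this situation the singular deformations of \cite[Sec.~7]{KLS} do not
exist. Moreover, every Lagrange structure defines a Lie bracket of
conservation laws by \cite[Sec.~6]{KLS}.

Let us check (T1) and (T2) for the standard gauge theories. We assume
$\Delta\geq3$, so that the null cone $p^2=0$ of a nondegenerate metric is
irreducible and contains no hyperplane.

\subsection{Gauge forms}
Let the fields be vector-valued $\ell$-forms $a$, and let the gauge and
reducibility operators have the symbol $p\wedge$. The Koszul complex is
exact for $p\neq0$, which gives (T1). Suppose the symbol of the equations
implies $p\wedge*(p\wedge a)=0$. For $p^2\neq0$ it follows that
$p\wedge a=0$, so $a$ is a gauge mode. Hence $Z_1$ lies in the null cone
and (T2) holds.

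This covers the Yang--Mills and $\ell$-form Maxwell equations. It also
covers all equations that imply $*F=F\wedge\beta$ for the field strength
$F$ and a background form $\beta$. Among these are the self-dual
Yang--Mills equations, the Donaldson--Uhlenbeck--Yau equations, and the
chiral $\ell$-forms in $\Delta=2\ell+2\geq6$.

\subsection{Gravity}
The map $\epsilon\mapsto p_{(\mu}\epsilon_{\nu)}$ is injective for every
complex $p\neq0$, which gives (T1). The symbol of the vacuum Einstein
equations is equivalent to
\[
p^2h_{\mu\nu}-2p_{(\mu}p^\lambda h_{\nu)\lambda}
+p_\mu p_\nu h^\lambda_\lambda=0 .
\]
For $p^2\neq0$ it shows that $h$ is a gauge mode. This gives (T2).

\subsection{Coupled systems}
If the symbol complex is a direct sum, each $Z_j$ is the union of the
corresponding cones of the summands. Thus the fields above may be coupled
to each other, and to scalars with the wave symbol, by terms of lower
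order.

\medskip
Corollary \ref{C2} applies to every proper regular system with one of
these symbols and with $3(\ell+1)\leq2\Delta$, whatever its nonlinear
terms of lower order. The inequality holds for $\ell=1$ in all dimensions
$\Delta\geq3$, and it holds for chiral forms.

\section{Realization of the obstructions}\label{S6}

\subsection{Models of AKSZ type}
Fix $1\leq D\leq\Delta$. Let $\mathcal T$ be a graded polynomial algebra
whose generators come in conjugate pairs $z,z^*$ with $|z|+|z^*|=D$. It
carries the canonical Poisson bracket of degree $-D$. In each pair, one
generator is declared a \emph{coordinate} and has degree between $0$ and
$D-1$. The other is a \emph{momentum}.

To each generator $z$, starred or not, we assign a superfield
$\mathbf z=z_{(0)}+\cdots+z_{(D)}$. Here $z_{(i)}$ is an $i$-form in
$dx^1,\ldots,dx^D$ of ghost number $|z|-i$, with coefficients depending on
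all $\Delta$ coordinates. The components of $z_{(i)}$ are canonically
conjugate to those of $z^*_{(D-i)}$. The components of momenta have
$\Deg=1$. Below, $d$ is the differential along $x^1,\ldots,x^D$.

For $f\in\mathcal T$ put
\[
\I f=\int_X f(\mathbf z)\,dx^{D+1}\cdots dx^\Delta,
\qquad \gh\,\I f=|f|-D .
\]
Let $\Ok$ be the quadratic functional with terms $\mathbf z^*d\mathbf z$
that generates $d$. It has $\gh=\Deg=1$. The basic formulas of the AKSZ
construction \cite{AKSZ}, \cite[Sec.~2]{BG} are
\begin{equation}\label{aksz}
\begin{gathered}
\{\Ok,\mathbf z\}=\pm d\mathbf z,\qquad
\{\I f,\mathbf z\}=\pm\{f,z\}(\mathbf z),\\
\{\Ok,\Ok\}=\{\Ok,\I f\}=0,\qquad \{\I f,\I g\}=\pm\I\{f,g\}.
\end{gathered}
\end{equation}
The coordinates $x^{D+1},\ldots,x^\Delta$ enter them only as parameters.
The signs depend on $D$ and on the degrees of $f$ and $g$. Their values
will not matter.

\begin{lemma}\label{proper}
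Let $\Theta_1\in\mathcal T$ have degree $D+1$, be linear in the momenta,
and satisfy $\{\Theta_1,\Theta_1\}=0$. Then $\Omega_1=\Ok+\I\Theta_1$
defines a proper regular system, with $\ell$ equal to the largest degree
of a coordinate. The system is tame if $D=\Delta\geq2$.
\end{lemma}

The proof is in Appendix A.

We need a way to extract a number from a functional that may contain
arbitrary derivatives and depend explicitly on $x$. Fix $x_0\in X$. For a
local function $A$, define $\ev\,A$ by setting $x=x_0$, replacing each
$z_{(0)}$ by $z$, and setting all other jet coordinates to zero. By
\eqref{aksz}, $\{\I f,\cdot\}$ preserves the ideal generated by these
other jet coordinates, and $\{\Ok,\cdot\}$ maps every local function into
it. Hence
\[
\ev\{\Ok,A\}=0,\qquad \ev\{\I f,A\}=X_f(\ev\,A),
\]
where $X_f$ is the derivation with $X_fz=\pm\{f,z\}$.

Now single out a generator $b$ and put $\tau(F)=\ev\{F,b^*_{(0)}\}$ for
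$F\in\mathcal F$. The function $b^*_{(0)}$ commutes with $\Ok$, and it
commutes with $\I f$ if $f$ does not contain $b$. For such $f$ and any
$g$, the Jacobi identity and \eqref{aksz} give
\begin{equation}\label{tau}
\tau\{\Ok,F\}=0,\qquad \tau\{\I f,F\}=X_f\,\tau(F),\qquad
\tau(\I g)=\pm\frac{\partial g}{\partial b}.
\end{equation}

\subsection{Obstructed Lagrange structures}

\begin{theorem}\label{obs}
Let $k\geq2$, $q\geq1$ and $D\leq\Delta$ satisfy $(k+1)q\leq D+2$. Then
there is a proper regular system with $\ell=D-q$ that has a Lagrange
structure obstructed at order $k$. It is tame if $D=\Delta\geq2$.
\end{theorem}

\begin{proof}
Put $j=k-2$. Take the generators listed in Table 2, together with their
conjugates. Each has a charge $\chi$ in the lattice with basis
$\alpha_0,\ldots,\alpha_j,\beta_0,\ldots,\beta_j$, and
$\chi(z^*)=-\chi(z)$. The generators $t^\rho$ are present only for
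$k\geq3$.

\begin{center}
\medskip
\begin{tabular}{|l|l|c|c|}
\hline
generator & kind & degree & charge\\ \hline
$a_i$, \ $0\leq i\leq j$ & momentum & $q$ & $\alpha_i$\\
$y_i$, \ $0\leq i\leq j$ & momentum & $q$ & $\beta_i$\\
$u_i$, \ $0\leq i\leq j$ & momentum & $2q-1$ & $\alpha_i+\beta_i$\\
$b$ & momentum & $D+2-kq$ & $-\alpha_0-\cdots-\alpha_j-\beta_j$\\
$c_i$, \ $1\leq i\leq j$ & coordinate & $q$ &
$\alpha_i+\beta_i-\beta_{i-1}$\\
$t^\rho$, \ $1\leq\rho\leq2j+2$ & coordinate & $1$ & $0$\\ \hline
\end{tabular}

\medskip\textsc{Table} 2. Generators of the obstructed model.
\medskip
\end{center}

The coordinates have the degrees $D-q$, $D+1-2q$ and $kq-2$, and for
$k\geq3$ also $q$ and $1$. By $(k+1)q\leq D+2$, all of these lie between
$0$ and $D-q$. Let $J_\rho$ be the linear combination of the products
$z^*z$ for which $\{J_\rho,\cdot\}$ is multiplication by $\chi_\rho$, the
$\rho$-th component of the charge. Define
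\begin{gather*}
\Theta_1=\sum_{i=1}^ju_i^*c_iy_{i-1}+\sum_\rho t^\rho J_\rho,\qquad
\Theta_2=\sum_{i=0}^ju_i^*a_iy_i,\\
B_i=b\,a_0\cdots a_{i-1}\,u_i\,c_{i+1}\cdots c_j,\qquad
C_i=b\,a_0\cdots a_i\,y_i\,c_{i+1}\cdots c_j,
\end{gather*}
where $0\leq i\leq j$. All these polynomials are neutral. The $C_i$ have
degree $D+2$ and the others have degree $D+1$. The momentum degrees of
$\Theta_1$, $\Theta_2$, $B_i$ and $C_i$ are $1$, $2$, $i+2$ and $i+3$.

\smallskip\emph{Step 1: a $k$-truncated charge.}
The term $\sum t^\rho J_\rho$ commutes with every neutral polynomial that
is free of $t^*$. In the remaining terms of $\Theta_1$, $\Theta_2$ and
$B_i$, the only conjugate pairs are $u_i,u_i^*$. So the only nonzero
brackets among these polynomials are
\[
\{\Theta_2,B_i\}=\pm C_i\quad(0\leq i\leq j),\qquad
\{\Theta_1,B_i\}=\pm C_{i-1}\quad(1\leq i\leq j).
\]
By Lemma \ref{proper}, $\Omega_1=\Ok+\I\Theta_1$ defines a system with the
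stated properties. Put
\[
\Omega_2=\I(\Theta_2+B_0),\qquad
\Omega_{i+2}=\epsilon_i\,\I B_i\quad(1\leq i\leq j),\qquad \epsilon_0=1 .
\]
Then $s_0\Omega_2=0$. For $i\geq1$, equation \eqref{ME} with $m=i+2$
becomes $\epsilon_i\,\I C_{i-1}=\pm\epsilon_{i-1}\,\I C_{i-1}$. It holds
for a suitable choice of the signs $\epsilon_i=\pm1$. Thus
$\Lambda=[\Omega_2]$ extends to a $k$-truncated charge.

\smallskip\emph{Step 2: reduction to neutral terms.}
Suppose that $\Omega$ is any $(k+1)$-truncated charge extending $\Lambda$.
After a canonical transformation, its term of degree two is the $\Omega_2$
above. Replace $\Omega$ by its Taylor series at the zero field
configuration. This respects the Poisson bracket, so from now on we work
with formal power series in the fields.

If $k=2$, then $s_0=\{\Ok,\cdot\}$ and \eqref{ME} reads
$\{\Ok,\Omega_3\}=\pm\I C_0$. Applying $\tau$ gives $0=a_0y_0$, a
contradiction.

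Let $k\geq3$. By \eqref{aksz}, $s_0\I t^*_\rho=\pm\I J_\rho$. Therefore
the operator $h_\rho=\{\I t^*_\rho,\cdot\}$, which has $\gh=-1$ and
$\Deg=0$, satisfies
\[
s_0h_\rho+h_\rho s_0=\pm\chi_\rho
\]
on functionals of charge $\chi$. Since $s_0$ preserves the charge, every
$s_0$-cocycle of nonzero charge is exact.

Assume that $\Omega_1,\ldots,\Omega_{m-1}$ are neutral, where
$3\leq m\leq k+1$. The right side of \eqref{ME} is then neutral. So the
charged part of $\Omega_m$ is closed, and it equals $s_0\Phi$ with
$\Deg\,\Phi=m$. The transformation $e^{\{\Phi,\cdot\}}$ removes this part
and leaves the lower terms unchanged. By induction we may assume that all
of $\Omega$ is neutral.

\smallskip\emph{Step 3: the terms that produce $C_i$.}
The \emph{type} of a monomial in the jet coordinates is the list, with
multiplicities, of the generators to whose superfields its factors belong.
We write types as products. Integration by parts preserves the type, so
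$\Omega$ splits into components $\Omega[S]$ of definite type $S$. The type
determines the charge and the momentum degree.

A term of type $C_i$ in $\{\Omega,\Omega\}$ comes from two terms of types
$zP$ and $z^*P'$, where $z$ is a generator from Table 2 and $PP'=C_i$. By
neutrality, $\chi(P')=\chi(z)$. Put $f_l=a_l$ for $l\leq i$ and $f_l=c_l$
for $l>i$, so that $C_i$ has the factors $b,y_i,f_0,\ldots,f_j$. The
factor $f_l$ contributes $1$ to the coefficient of $\alpha_l$ in
$\chi(P')$, and $b$ contributes $-1$. No other factor contributes. This
leaves the following cases.

\begin{itemize}
\item Let $z=y_l$ or $z=t^\rho$. All the $\alpha$-coefficients vanish, so
$P'$ is one of $1$, $C_i$, $y_i$, $C_i/y_i$. Their charges are $0$, $0$,
$\beta_i$, $-\beta_i$. For $z=y_l$ this forces $P'=z$. For $z=t^\rho$ it
forces $P'=1$ or $P=1$. But $\Omega$ has no terms of type $t^*_\rho$ or
$t^\rho$, so this case does not occur.

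\item Let $z=b$. All the $\alpha$-coefficients are $-1$, so $P'$ is $b$ or
$by_i$. The charge selects $P'=b$.

\item Let $z$ be $a_l$, $c_l$ or $u_l$. Then $P'$ is $f_l$ or $f_ly_i$.
The sum of the $\beta$-coefficients is $0$ for $a_l$, $c_l$ and $f_l$, and
it is $1$ for $u_l$ and $f_ly_i$. So for $z=a_l$ or $z=c_l$ we get
$P'=f_l=z$. For $z=u_l$ we need $\chi(f_l)+\beta_i=\alpha_l+\beta_l$,
which means $l=i$ or $l=i+1$.
\end{itemize}

Hence $z^*P'$ is one of $z^*z$, $u_i^*a_iy_i$ and $u_{i+1}^*c_{i+1}y_i$.
These types have momentum degree at most two, so the corresponding terms
of $\Omega$ are the known ones. Since $C_i$ has momentum degree
$i+3\leq k+1$, the component of type $C_i$ of the master equation must
hold. It reads
\begin{equation}\label{Ci}
\{\Ok,\Omega[C_i]\}+\{\I(u_i^*a_iy_i),\Omega[B_i]\}
+\{\I(u_{i+1}^*c_{i+1}y_i),\Omega[B_{i+1}]\}=0 ,
\end{equation}
where the last term is absent for $i=j$.

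\smallskip\emph{Step 4: the contradiction.}
The component $\Omega[B_i]$ is linear in each of its superfields. Hence
$\tau(\Omega[B_i])=\lambda_i\,B_i/b$ for a real number $\lambda_i$, where
$B_i/b$ is the monomial with $b$ omitted. Apply $\tau$ to \eqref{Ci} and
use \eqref{tau}. The first term drops out and we obtain
\[
\lambda_i=\pm\lambda_{i+1}\quad(0\leq i<j),\qquad \lambda_j=0 .
\]
Thus $\lambda_0=0$. But $B_0$ has momentum degree two, so
$\Omega[B_0]=\I B_0$ and $\lambda_0=\pm1$. This contradiction shows that
$\Lambda$ is obstructed at order $k$.
\end{proof}

The first new case is $k=3$, $q=1$, $D=\Delta=2$. All generators then have
degree one. The field equations are the zero-curvature equations for a
solvable Lie algebra of dimension $12$. They carry an integrable Lagrange
structure that admits no local BRST charge.

The obstruction does not depend on the absence of propagating fields. One
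may add a decoupled neutral free scalar to any of these models. Its fields
are excluded in Step 3 by the same argument as the $t^\rho$.

\subsection{Ambiguities}

\begin{theorem}\label{amb}
Let $k\geq3$, $q\geq1$ and $D\leq\Delta$ satisfy $kq\leq D+1$. Then there
is a proper regular system with $\ell=D-q$ that has two inequivalent local
BRST charges agreeing through momentum degree $k-1$. It is tame if
$D=\Delta$.
\end{theorem}

\begin{proof}
Take momenta $\theta_1,\ldots,\theta_{k-1}$ of degree $q$ and a momentum
$b$ of degree $D+1-(k-1)q$. The conjugate coordinates have degrees between
$0$ and $D-q$. Put $\Theta_1=0$ in Lemma \ref{proper}. Both $\Ok$ and
$\Omega=\Ok+\I(b\,\theta_1\cdots\theta_{k-1})$ are BRST charges.

Suppose $\Omega=e^{\{\Phi,\cdot\}}\Ok$. The operator $\{\Phi,\cdot\}$
raises the momentum degree, so the lowest term of $\Omega-\Ok$ is the
lowest term of $\{\Phi,\Ok\}$. Hence $\I(b\,\theta_1\cdots\theta_{k-1})$
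is $s_0$-exact. By \eqref{tau}, $\tau$ vanishes on exact functionals but
not on this one.
\end{proof}

We can now state the full result.

\begin{theorem}\label{main}
Fix $\Delta$ and $\ell$. Consider either the class of all proper systems
or, for $\Delta\geq2$ and $\ell<\Delta$, the class of tame systems. Let
$N$ and $N'$ be given by \eqref{NN}.
\begin{itemize}
\item[(i)] Some system of the class has a Lagrange structure obstructed at
order $k\geq2$ if and only if $k\leq N$. A Lagrange structure that is not
obstructed at these orders extends to a local BRST charge.
\item[(ii)] For $k\geq3$, some system of the class has two inequivalent
local BRST charges agreeing through momentum degree $k-1$ if and only if
$k\leq N'$.
\end{itemize}
\end{theorem}

\begin{proof}
The upper bounds and the extension statement follow from Theorem \ref{EU}.
For the converse we use Theorems \ref{obs} and \ref{amb}. In the class of
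all proper systems take $q=1$ and $D=k-1$. The condition
$k\leq\min(\Delta,\ell+1)+1$ says that $D\leq\Delta$ and $D-q\leq\ell$. In
the tame class take $D=\Delta$ and $q=\Delta-\ell$. The conditions
$k\leq N$ and $k\leq N'$ become $(k+1)q\leq D+2$ and $kq\leq D+1$.
\end{proof}

\section{Conclusion}\label{S7}

The obstructions to a local BRST charge are governed by the reducibility
of the gauge symmetry and by the geometry of the characteristic variety.
The bound $\Delta+1$ of \cite{KLS} is attained only when there are at
least $\Delta-1$ generations of ghosts, and then it cannot be lowered. For
tame systems with $\ell\leq\frac23\Delta-1$ the situation is the same as
in the Lagrangian case: the Lagrange structure always determines a local
charge, unique up to equivalence.

As in \cite{KLS}, the charge is a formal series in the momenta, the
space-time is contractible, and the original fields are bosonic. We have
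not computed the space $H^{(1)}_2$ for any particular equation of motion.
For theories of Yang--Mills or Einstein type, Corollary \ref{C2} reduces
the classification of local BRST charges to this linear problem.

\appendix
\section{The proof of Lemma \ref{proper}}

The master equation for $\Omega_1$ follows from \eqref{aksz}. The
superfield of a coordinate $z$ contains a $|z|$-form of ghost number zero
and $|z|$ generations of ghosts. This gives the value of $\ell$.

Put $i_z=|z|$ for a coordinate and $i_z=|z|-1$ for a momentum, so that
$i_z\geq0$. By Table 1, $\deg z_{(i)}=\max(0,i-i_z)$. Let $\delta_0$ be
the part of $\delta$ that comes from $\Ok$. Then
$\delta_0z_{(i)}=\pm dz_{(i-1)}$ for $i>i_z$, and $\delta_0z_{(i)}=0$
otherwise.

The linear span of the jets of the $z_{(i)}$ with $i\geq i_z$ is a
truncation of the Koszul complex of $\partial_1,\ldots,\partial_D$ over
$\mathbb R[\partial_1,\ldots,\partial_\Delta]$. It is therefore exact in
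positive resolution degree. So the span of all jet coordinates has a basis
of the form $e_\nu$, $\delta_0e_\nu$, $h_\mu$ with $\deg h_\mu=0$. The
basis can be chosen homogeneous in all gradings and in the order of
derivatives.

The functional $\I\Theta_1$ contains no derivatives. Hence
$(\delta-\delta_0)e_\nu$ is a polynomial in jet coordinates of order at
most that of $e_\nu$, whereas $\delta_0e_\nu$ has order one higher.
Replacing $\delta_0e_\nu$ by $g_\nu=\delta e_\nu$ is thus a triangular
polynomial change of coordinates on each finite jet space. In the new
coordinates $\delta=\sum g_\nu\,\partial/\partial e_\nu$. The radial
homotopy in the variables $(e_\nu,g_\nu)$ contracts the complex of local
functions onto the functions of $x$ and $h_\mu$. This proves properness.
The shell is the coordinate subspace on which the $g_\nu$ with
$\gh=\Deg=0$ vanish, so the system is regular.

Finally, let $D=\Delta\geq2$ and take the weights $w_A=r_A$. The terms
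coming from $\Theta_1$ have order zero and do not enter the symbol. Up to
signs, the symbol complex is the sum over the coordinates $z$ of the
complexes
\[
0\to\textstyle\bigwedge^0\mathbb C^\Delta\to\cdots\to
\bigwedge^{|z|}\mathbb C^\Delta\to\bigwedge^{|z|+1}\mathbb C^\Delta
\]
with the differential $p\wedge$. For $p\neq0$ they are exact except
possibly at the last term. Hence $Z_1\subset\{0\}$, and both (T1) and (T2)
hold. \qed

\end{document}
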